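\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*),topsep=2pt,itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathsf{T}}

\title{Structural Invariant Manifolds of Two-Layer Neural Networks without Lie Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some subsets of a model's parameter space trap gradient flow whatever the data and the loss. Zhao, Luo and Zhang showed that these sets are the unions of orbits of the model's gradient fields, and that for generic two-layer networks the orbits are determined by permutation and sign symmetry. Their proofs rest on the Hermann--Nagano theorem and on computing the rank of a Lie algebra at every parameter. We give short, self-contained proofs of both theorems that use no Lie brackets. The main observation is that, once redundant neurons are set aside, two explicit gradient flows carry any parameter to a point where the gradients span the whole space. A small addition extends the classification to every non-polynomial analytic activation with $\sigma'(0)\neq0$, including GELU and SiLU.
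\end{abstract}

\noindent\emph{Keywords:} two-layer neural network; gradient flow; orbit; structural invariant manifold.

\smallskip
\noindent\emph{AMS Subject Classification:} 68T07, 93B03, 93B05.

\section{Introduction}

The path taken by a neural network during training depends on the data and the loss, but some restrictions on that path come from the architecture alone. For example, two neurons that start with equal parameters stay equal. It is natural to ask for the complete list of such restrictions.

Two lines of work supply parts of this list. The first derives invariant subspaces from symmetries of the network \cite{simsek,chen,ziyin}, and shows that equivariant training with small steps cannot merge distinct neurons \cite{yang}. The second classifies conservation laws \cite{marcotte,tran}. Zhao, Luo and Zhang \cite{ZLZ} placed both in one framework by introducing structural invariant manifolds (SIMs), which have since been applied to diagonal linear networks \cite{diagonal}. In Section~3 of their paper they identify SIMs with unions of orbits of the fields $\nabla_\theta F(\cdot)(x)$. In Section~5 they prove their classification theorem: for a generic two-layer network, two parameters lie on the same orbit exactly when they have the same stabilizer in the symmetry group.

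To our knowledge, theirs is the only proof of this classification so far. It uses the Hermann--Nagano theorem \cite{nagano}, an imported lemma on the independence of neurons, and a four-part perturbation lemma that removes degeneracies one at a time. It then computes the stabilizer subgroups, describes the generated Lie algebra neuron by neuron, finds its rank on every stabilizer class, and concludes by connectedness. In this paper we replace the perturbation lemma and the Lie theory by one observation:
\begin{center}
\textbf{A short flow on one small input separates all the input weights at once.}
\end{center}
The reason is that, for a small input $x$, the input weight of a neuron $(a,w)$ moves with velocity close to $\sigma'(0)\,a\,x$. Hence any difference between output weights immediately becomes a difference between input weights. Parameters with redundant neurons need no further analysis, because steering one representative of each group of neurons also steers the others. The only outside facts we use are the basic theory of ordinary differential equations, the inverse function theorem, and the identity theorem for analytic functions of one variable.

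Several ingredients are not new. The notion of a non-degenerate parameter, and the plan of reaching one and then using connectedness, come from \cite{ZLZ}. Lemma~\ref{lem:plaque} is the classical maximal-dimension argument of control theory \cite{sussmann,krener,stefan}. Lemma~\ref{lem:span} is the neuron independence lemma of \cite{zhang}, which we prove by the usual dominant-term argument (compare \cite[Appendix A.3]{kurumadani}). Steering many points by one vector field is the viewpoint of ensemble control \cite{agrachev,cheng}. Our contribution is Lemma~\ref{lem:separate} and the short route to the theorem that it allows.

We prove the following results.
\begin{itemize}
\item \textbf{SIMs as Orbit Unions (Theorem~\ref{thm:union}):} the general theorem of \cite[Section 3]{ZLZ}, without the Hermann--Nagano theorem.
\item \textbf{Orbits of Generic Two-Layer Networks (Theorem~\ref{thm:main}):} the classification theorem of \cite[Section 5]{ZLZ}, for both classes of activations treated there, all widths, all input dimensions and all parameters.
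\item \textbf{Further Activations (Proposition~\ref{prop:gelu}):} the remaining activations with $\sigma'(0)\neq0$, for which the classification was conjectured in \cite{ZLZ}.
\end{itemize}

\section{Preliminary}

\subsection{Problem setting}

An \textbf{analytic model} is a real analytic function $F(\theta)(x)$ of a parameter $\theta\in\R^M$ and an input $x\in\R^d$, where $M,d\geq1$. Put
\[
X_x(\theta)=\nabla_\theta F(\theta)(x),\qquad \F=\{X_x\mid x\in\R^d\}.
\]
A dataset $\{(x_k,y_k)\}_{k=1}^n$ and an analytic loss $\ell:\R^2\to\R$ determine the gradient flow
\begin{equation}\label{eq:flow}
\dot\theta=-\sum_{k=1}^n\partial_1\ell\bigl(F(\theta)(x_k),y_k\bigr)\,X_{x_k}(\theta).
\end{equation}
A set is \textbf{invariant} under a vector field if it contains every maximal integral curve that meets it.

\begin{definition}[structural invariant manifold \cite{ZLZ}]
A nonempty subset of $\R^M$ is a \textbf{structural invariant set} if it is invariant under Eq.~\eqref{eq:flow} for all datasets and all analytic losses. It is a \textbf{SIM} if it is also an immersed submanifold.
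\end{definition}

\begin{definition}[generic two-layer network \cite{ZLZ}]\label{def:network}
The two-layer network of width $m$ is
\[
F(\theta)(x)=\sum_{i=1}^m a_i\sigma(w_i^\T x),\qquad \theta=(z_1,\dots,z_m),\quad z_i=(a_i,w_i)\in\R\times\R^d,
\]
where $\sigma:\R\to\R$ is analytic and not a polynomial. We call $z_i$ the $i$-th neuron. The activation is
\begin{enumerate}
\item \textbf{generic} if $\sigma'(0)\neq0$ and $\sigma(0)\neq0$, in which case we put $\Gamma=\{1\}$;
\item \textbf{generic odd} if $\sigma'(0)\neq0$ and $\sigma$ is odd, in which case we put $\Gamma=\{1,-1\}$.
\end{enumerate}
\end{definition}

In case (i), \cite{ZLZ} also asks that $\sigma$ be neither odd nor even, which follows from the other conditions.

\begin{definition}[stabilizer class]
The symmetry group $G$ consists of the maps $\theta\mapsto(\epsilon_iz_{\pi(i)})_{i=1}^m$, where $\pi$ is a permutation and $\epsilon_i\in\Gamma$. The \textbf{class} $[\theta]$ is the set of parameters whose stabilizer in $G$ equals that of $\theta$.
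\end{definition}

In \cite{ZLZ}, this group is called $G_{\mathrm{per}}$ in case (i) and $G_{\mathrm{combine}}$ in case (ii).

\subsection{Orbit}

Write $e^{tX}$ for the local flow of a vector field $X$.

\begin{definition}[orbit]
The \textbf{orbit} $O(\theta)$ of $\F$ is the set of all points $e^{t_kX_{x_k}}\circ\cdots\circ e^{t_1X_{x_1}}(\theta)$, where $k\geq0$, the inputs are arbitrary, and the times are any real numbers for which the expression is defined.
\end{definition}

Since negative times are allowed, the orbits partition $\R^M$.

\section{SIMs as Orbit Unions}

In this section $F$ is any analytic model. We need just one geometric fact, which we prove first.

\begin{lemma}[tangent submanifolds]\label{lem:plaque}
Let $O$ be an orbit of $\F$.
\begin{enumerate}
\item Each point of $O$ lies on an embedded submanifold $N\subset O$ to which all fields of $\F$ are everywhere tangent.
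\item If the vectors $X_x(p)$, $x\in\R^d$, span $\R^M$ at some point $p\in O$, then $O$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the largest dimension of a nonempty smooth embedded submanifold of $\R^M$ contained in $O$. Any two points of $O$ are related by a composition of flows, which is a local diffeomorphism preserving $O$. Hence every point of $O$ lies on such a submanifold $N$ of dimension $r$.

Suppose that $X\in\F$ is not tangent to $N$ at some $q\in N$. Then the map $(t,q')\mapsto e^{tX}(q')$, defined near $(0,q)$ in $\R\times N$, has injective differential at $(0,q)$. It therefore embeds a small $(r+1)$-dimensional disc in $O$, contrary to the choice of $r$. This proves (i). Under the hypothesis of (ii), tangency at $p$ forces $r=M$, so each $N$ is open.
\end{proof}

\begin{theorem}[SIMs are orbit unions]\label{thm:union}
For a nonempty set $\M\subset\R^M$, the following are equivalent:
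\begin{enumerate}
\item $\M$ is a structural invariant set;
\item $\M$ is invariant under every field of $\F$;
\item $\M$ is a union of orbits of $\F$.
\end{enumerate}
In particular, an immersed submanifold is a SIM exactly when it is a union of orbits.
\end{theorem}

\begin{proof}
With a single sample and $\ell(s,y)=-s$, Eq.~\eqref{eq:flow} reads $\dot\theta=X_x(\theta)$. So (i) implies (ii), and (ii) implies (iii) by the definition of an orbit.

Now let $\theta(t)$ solve Eq.~\eqref{eq:flow}, fix $t_0$, and take $N\ni\theta(t_0)$ as in Lemma~\ref{lem:plaque}. The right side of Eq.~\eqref{eq:flow} is tangent to $N$, so the equation can be solved locally on $N$. By uniqueness, $\theta(t)\in N\subset O(\theta(t_0))$ for $t$ near $t_0$. Thus $t\mapsto O(\theta(t))$ is locally constant on an interval, and hence constant. So (iii) implies (i).
\end{proof}

\section{Orbits of Two-layer Neural Networks}

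Throughout this section the activation is generic or generic odd. We show that $O(\theta)=[\theta]$ in three steps:
\begin{enumerate}
\item Describe the classes by equalities between neurons (Lemma~\ref{lem:relations}).
\item When no such equality holds, flow to a point where the gradients span (Lemmas~\ref{lem:separate} and~\ref{lem:span}).
\item Conclude by connectedness, and let the redundant neurons follow (Proposition~\ref{prop:one} and Theorem~\ref{thm:main}).
\end{enumerate}

\subsection{Relations between neurons}

Along an integral curve of $X_x$, every neuron solves the same equation
\begin{equation}\label{eq:neuron}
\dot z=f_x(z),\qquad f_x(a,w)=\bigl(\sigma(w^\T x),\ a\,\sigma'(w^\T x)\,x\bigr).
\end{equation}
If $\sigma$ is odd, then $\sigma'$ is even. So in both cases
\begin{equation}\label{eq:equivariance}
f_x(\epsilon z)=\epsilon f_x(z)\qquad\text{for }\epsilon\in\Gamma.
\end{equation}

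\begin{definition}[relation]
A \textbf{relation} is an equation $z_i=\epsilon z_j$ with $\epsilon\in\Gamma$, other than the identities $z_i=z_i$. In the odd case this includes $z_i=-z_i$, that is, $z_i=0$. We write $\Omega_m$ for the set of parameters of width $m$ that satisfy no relation.
\end{definition}

\begin{lemma}[classes and relations]\label{lem:relations}
The class $[\theta]$ consists of the parameters that satisfy exactly the same relations as $\theta$, and $O(\theta)\subset[\theta]$. In particular, $\Omega_m$ is a union of orbits.
\end{lemma}

\begin{proof}
An element of $G$ fixes $\theta$ exactly when $z_i=\epsilon_iz_{\pi(i)}$ for all $i$, so the relations determine the stabilizer. Conversely, $z_i=\epsilon z_j$ holds exactly when $\theta$ is fixed by the element that replaces $z_i$ by $\epsilon z_j$ and $z_j$ by $\epsilon z_i$ and leaves the other neurons alone. So the stabilizer determines the relations.

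Along an integral curve of $X_x$, both $z_i(t)$ and $\epsilon z_j(t)$ solve Eq.~\eqref{eq:neuron}, by Eq.~\eqref{eq:equivariance}. They therefore agree at all times or at none.
\end{proof}

\subsection{Reaching a point of full rank}

Following \cite{ZLZ}, we call $\theta$ \textbf{non-degenerate} if $a_i\neq0$ and $w_i\neq0$ for all $i$, and $w_i\neq\pm w_j$ for all $i\neq j$. The next lemma is the key step.

\begin{lemma}[separation lemma]\label{lem:separate}
From any $\theta\in\Omega_m$, at most two flows of fields in $\F$ lead to a non-degenerate parameter.
\end{lemma}

\begin{proof}
Consider the finite list of vectors
\begin{equation}\label{eq:list}
z_i+z_j\quad(i\leq j),\qquad z_i-z_j\quad(i<j).
\end{equation}

\textbf{Step 1: Make the listed vectors nonzero.} In the odd case they are already nonzero, since $\theta\in\Omega_m$. In the generic case the differences are nonzero. The flow for the input $x=0$ adds $t\sigma(0)$ to every $a_i$ and fixes every $w_i$. It preserves the differences and, for all but finitely many $t$, makes all the sums nonzero.

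\textbf{Step 2: Separate the input weights.} Start from the point reached in Step 1. Choose a unit vector $u$ with $w_i^\T u\neq0$ whenever $w_i\neq0$, and follow $X_x$ for $x=\delta u$. By Eq.~\eqref{eq:neuron}, at time $0$ we have, as $\delta\to0$,
\[
\dot a_i=\sigma(\delta\,w_i^\T u),\qquad \dot w_i=\delta\bigl(\sigma'(0)\,a_i+O(\delta)\bigr)u .
\]
Write each vector of the list \eqref{eq:list} as $(\alpha,\omega)\in\R\times\R^d$. For all small $\delta>0$, the following hold at time $0$.
\begin{itemize}
\item If $\omega=0$, then $\alpha\neq0$, so $\dot\omega=\delta\bigl(\sigma'(0)\alpha+O(\delta)\bigr)u\neq0$.
\item If $a_i=0$, then $w_i\neq0$ because $2z_i$ is in the list. So $\dot a_i\neq0$, as $\sigma$ has no zero in a punctured neighborhood of $0$.
\end{itemize}
Fix such a $\delta$. Each of the finitely many functions $\omega(t)$ and $a_i(t)$ has a nonzero value or a nonzero derivative at $t=0$. Hence all of them are nonzero for small $t>0$, which says that $\theta(t)$ is non-degenerate.
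\end{proof}

\begin{lemma}[neuron independence \cite{zhang}]\label{lem:span}
If $\theta$ is non-degenerate, then the vectors $X_x(\theta)$, $x\in\R^d$, span $\R^{(d+1)m}$.
\end{lemma}

\begin{proof}
Suppose that a nonzero vector $(b_i,v_i)_{i=1}^m$ is orthogonal to all of them, so that
\[
\sum_{i=1}^m\Bigl(b_i\,\sigma(w_i^\T x)+a_i\,\sigma'(w_i^\T x)\,v_i^\T x\Bigr)=0\qquad\text{for all }x\in\R^d.
\]
Choose $u\in\R^d$ orthogonal to no nonzero vector among the $w_i$, $w_i\pm w_j$ and $v_i$. Put $\lambda_i=w_i^\T u$ and $\beta_i=a_i\,v_i^\T u/\lambda_i$. The numbers $|\lambda_i|$ are positive and distinct, and $\beta_i=0$ only if $v_i=0$. Setting $x=tu$ and differentiating $k$ times at $t=0$ gives
\[
\sigma^{(k)}(0)\sum_{i=1}^m(b_i+k\beta_i)\,\lambda_i^k=0 .
\]
Since $\sigma$ is analytic and not a polynomial, $\sigma^{(k)}(0)\neq0$ for infinitely many $k$, and for these $k$ the sum vanishes. Among the indices with $(b_i,\beta_i)\neq(0,0)$, take the one with the largest $|\lambda_i|$. Dividing the sum by $\lambda_i^k$ shows that $b_i+k\beta_i\to0$ as $k\to\infty$ through these values. Thus $b_i=\beta_i=0$, a contradiction.
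\end{proof}

\subsection{Orbits}

\begin{proposition}[networks without relations]\label{prop:one}
For every $m\geq1$, the set $\Omega_m$ is a single orbit.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:relations}, $\Omega_m$ is a disjoint union of orbits. Each of them contains a point where the gradients span, by Lemmas~\ref{lem:separate} and~\ref{lem:span}, and so is open by Lemma~\ref{lem:plaque}(ii). It remains to see that $\Omega_m$ is connected.

Its complement is a finite union of linear subspaces $A$ of codimension $d+1\geq2$. Given $p,q\in\Omega_m$, choose a point outside the finitely many proper subspaces $A+\R p$ and $A+\R q$. The segments joining this point to $p$ and to $q$ miss every $A$.
\end{proof}

\begin{theorem}[all SIMs are symmetry-induced]\label{thm:main}
For a two-layer network with generic or generic odd activation,
\[
O(\theta)=[\theta]\qquad\text{for every }\theta\in\R^{(d+1)m}.
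\]
Consequently, the structural invariant sets are exactly the nonempty sets formed from the fixed subspaces of elements of $G$ by unions, intersections and complements.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:relations}, we only have to join $\theta$ to a given $\theta'\in[\theta]$. Choose a maximal set $I$ of indices such that $\theta$ satisfies no relation with both indices in $I$, and put $s=|I|$. By maximality, each neuron $z_k$ with $k\notin I$ is given by a formula $z_k=\epsilon z_i$ with $i\in I$ and $\epsilon\in\Gamma$, or, in the odd case, by $z_k=0$. Let $E:\R^{(d+1)s}\to\R^{(d+1)m}$ be the linear map that fills in the neurons outside $I$ by these formulas.

Since $\theta$ and $\theta'$ satisfy the same relations, their restrictions $\theta_I$ and $\theta'_I$ lie in $\Omega_s$, and
\[
\theta=E\theta_I,\qquad \theta'=E\theta'_I .
\]
If $s=0$, then $\theta=\theta'=0$. Otherwise Proposition~\ref{prop:one} joins $\theta_I$ to $\theta'_I$ by finitely many arcs of integral curves of the network of width $s$. By Eq.~\eqref{eq:equivariance}, which also gives $f_x(0)=0$ in the odd case, $E$ maps these to arcs of integral curves of the network of width $m$. Hence $\theta'\in O(\theta)$.

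For the last assertion, each class is an intersection of fixed subspaces and complements of fixed subspaces, and each fixed subspace is a union of classes. Now apply Theorem~\ref{thm:union}.
\end{proof}

\section{Discussion}

\subsection{Further activations}

Definition~\ref{def:network} leaves out activations such as GELU and SiLU, which vanish at $0$ but are not odd. For these, $\{z_i=0\}$ is one of the symmetry-induced SIMs listed in \cite{ZLZ}. Only Step 1 of the separation lemma needs a new argument.

\begin{proposition}[non-odd activations vanishing at the origin]\label{prop:gelu}
Let $\sigma$ be analytic, not a polynomial and not odd, with $\sigma(0)=0$ and $\sigma'(0)\neq0$. Two parameters lie on the same orbit exactly when they satisfy the same equations among $z_i=z_j$ $(i\neq j)$ and $z_i=0$.
\end{proposition}

\begin{proof}
Take these equations as the relations, and define $\Omega_m$ accordingly. Since $f_x(0)=0$, each relation holds at all times or at none along an integral curve. Lemma~\ref{lem:span} and the proofs of Proposition~\ref{prop:one} and Theorem~\ref{thm:main} then apply as written, provided that every orbit in $\Omega_m$ contains a non-degenerate point.

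Let $\theta\in\Omega_m$. Step 2 of Lemma~\ref{lem:separate}, applied only to the nonzero vectors $2z_i$, leads to a point with all $w_i\neq0$. The analytic function $\rho(t)=\sigma(t)+\sigma(-t)$ is not identically zero, so there is an input $x$ with $\rho(w_i^\T x)\neq0$ for all $i$. If $z_i+z_j=0$, then $\dot a_i+\dot a_j=\rho(w_i^\T x)\neq0$ along $X_x$ at time $0$. A short flow therefore makes all the sums in \eqref{eq:list} nonzero. The differences remain nonzero because we stay in $\Omega_m$. Step 2, applied to the full list, now gives a non-degenerate point.
\end{proof}

Together with Theorem~\ref{thm:main}, this confirms the conjecture at the end of \cite[Section 5]{ZLZ} for all activations with $\sigma'(0)\neq0$.

\subsection{The condition $\sigma'(0)\neq0$}

We do not treat activations with $\sigma'(0)=0$, and for them the answer can be of a different kind. If $\sigma(0)=\sigma'(0)=0$, then $f_x(a,0)=0$ for all $a$ and $x$. Every parameter with $w_1=\dots=w_m=0$ is then an orbit by itself, so no finite list of subspaces generates all SIMs.

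\section{Conclusions}

The classification of SIMs for generic two-layer networks follows from two explicit flows, a comparison of Taylor coefficients, and the connectedness of the set of networks without relations. The argument depends on the fact that, for a fixed input, all neurons solve the same equation independently of one another. This fails in deeper networks, whose orbits are not addressed here.

\begin{thebibliography}{99}

\bibitem{agrachev} A. Agrachev and A. Sarychev, Control on the manifolds of mappings with a view to the deep learning, arXiv:2008.12702 (2020).

\bibitem{chen} F. Chen, D. Kunin, A. Yamamura and S. Ganguli, Stochastic collapse: How gradient noise attracts SGD dynamics towards simpler subnetworks, arXiv:2306.04251 (2023).

\bibitem{cheng} J. Cheng, Q. Li, T. Lin and Z. Shen, Interpolation, approximation and controllability of deep neural networks, arXiv:2309.06015 (2023).

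\bibitem{krener} A. J. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems, \emph{SIAM J. Control} \textbf{12} (1974) 43--52.

\bibitem{kurumadani} Y. Kurumadani, Upper bounds for local learning coefficients of three-layer neural networks, arXiv:2603.12785 (2026).

\bibitem{marcotte} S. Marcotte, R. Gribonval and G. Peyr\'e, Abide by the law and follow the flow: Conservation laws for gradient flows, in \emph{Advances in Neural Information Processing Systems} \textbf{36} (2023).

\bibitem{nagano} T. Nagano, Linear differential systems with singularities and an application to transitive Lie algebras, \emph{J. Math. Soc. Japan} \textbf{18} (1966) 398--404.

\bibitem{simsek} B. \c{S}im\c{s}ek, F. Ged, A. Jacot, F. Spadaro, C. Hongler, W. Gerstner and J. Brea, Geometry of the loss landscape in overparameterized neural networks: Symmetries and invariances, in \emph{International Conference on Machine Learning} (2021).

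\bibitem{stefan} P. Stefan, Accessible sets, orbits, and foliations with singularities, \emph{Proc. London Math. Soc.} (3) \textbf{29} (1974) 699--713.

\bibitem{sussmann} H. J. Sussmann, Orbits of families of vector fields and integrability of distributions, \emph{Trans. Amer. Math. Soc.} \textbf{180} (1973) 171--188.

\bibitem{tran} V.-H. Tran, V. K. Bui, T. Lai Ngoc, N. Nguyen, T. Dam and T. M. Nguyen, Conservation laws for modern neural architectures, arXiv:2606.17816 (2026).

\bibitem{yang} Y. Yang, T. Poggio, I. Chuang and L. Ziyin, Topological invariance and breakdown in learning, arXiv:2510.02670 (2025).

\bibitem{zhang} Y. Zhang, Z. Zhang, L. Zhang, Z. Bai, T. Luo and Z.-Q. J. Xu, Linear stability hypothesis and rank stratification for nonlinear models, arXiv:2211.11623 (2022).

\bibitem{ZLZ} J. Zhao, T. Luo and Y. Zhang, Architecture induces structural invariant manifolds of neural network training dynamics, arXiv:2510.09564 (2025).

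\bibitem{diagonal} J. Zhao, J. Wang, J. Yang, Z. Bai and Y. Zhang, Gradient flow dynamics and implicit bias of diagonal linear networks under infinitesimal initialization, arXiv:2607.12332 (2026).

\bibitem{ziyin} L. Ziyin, Symmetry induces structure and constraint of learning, in \emph{International Conference on Machine Learning} (2024).

\end{thebibliography}

\end{document}
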